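# Hyperbolic space as a local limit of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d$, a closed arithmetic hyperbolic manifold of simplest type has finite covers which embed in $\mathbb R^{d+1}$ after removal of a set of arbitrarily small relative volume. It follows that $\mathbb H^d$ is a local limit of closed hypersurfaces and that $\mathbb H^d\times\mathbb R$ is a local limit of spheres.

## Introduction

Closed hyperbolic manifolds exist in every dimension, but it is hard to prescribe their topology once the dimension is large. A basic test is whether hyperbolic geometry can live on a hypersurface of Euclidean space. Embeddings are meant in the smooth sense here, and are not required to be isometric. For immersions the answer is classical, by work of Sullivan [S] and Hirsch [H]:

**1. Theorem.** *Every closed hyperbolic $d$-manifold has a finite cover which is stably parallelizable, and which therefore immerses in $\mathbb R^{d+1}$.*

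For embeddings the standard source of examples is doubling. If a compact $d$-manifold embeds in $\mathbb R^{d+1}$ with trivial normal bundle, then so does its double along a part of the boundary. Repeated doubling of a compact right-angled polytope thus gives closed hyperbolic hypersurfaces (see [A] and [Ma] for such towers of doubles). But these polytopes exist only for $d\le4$ [PV], and there is no cocompact reflection group at all for $d\ge30$ [V]. In all dimensions, arithmetic manifolds of simplest type have finite covers that are totally geodesic hypersurfaces [KRS], but the ambient manifolds are then hyperbolic themselves.

We prove that in Euclidean space the difficulty can be confined to an arbitrarily small part of the volume:

**2. Theorem.** *Let $F$ be a closed arithmetic hyperbolic manifold of simplest type and of dimension $d\ge2$. Let $L,\varepsilon>0$. Then there are a finite cover $X\to F$ and an open set $W\subset X$ such that*

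1. *$W\times\mathbb R$ embeds in $\mathbb R^{d+1}$;*
2. *the points $x$ with $\bar B(x,L)\subset W$ fill at least the fraction $1-\varepsilon$ of the volume of $X$.*

For even $d$ the codimension is optimal, see 5.2.

The theorem is best understood through local limits in the sense of Benjamini and Schramm ([BS], [ABB]). Let $S$ be a homogeneous Riemannian manifold. A sequence of closed Riemannian manifolds *converges locally* to $S$ if, for every $L$, the fraction of the volume at which the $L$-ball is isometric to an $L$-ball of $S$ tends to one. The sequence has *bounded geometry* if $|\sec|\le C$ and $\operatorname{inj}\ge1/C$ for a single constant $C$.

Limits of planar graphs of bounded degree are recurrent [BS], whereas integer homology $3$-spheres can converge to $\mathbb H^3$ [BD]. This raises the question of how much hyperbolic geometry hypersurfaces and spheres of large dimension can carry. We obtain:

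**3. Theorem.**

1. *For every $d\ge2$ there are closed connected hypersurfaces of $\mathbb R^{d+1}$, with Riemannian metrics of bounded geometry, which converge locally to $\mathbb H^d$.*
2. *Let $S=\mathbb H^{d_1}\times\dots\times\mathbb H^{d_s}\times\mathbb R^k$ with $s,k\ge1$ and $d_i\ge2$. Every closed connected manifold of dimension $\dim S$ carries metrics of bounded geometry which converge locally to $S$.*

In particular $\mathbb H^{n-1}\times\mathbb R$ is a local limit of $n$-spheres for all $n\ge3$. For even $n$, the Gauss–Bonnet formula excludes $\mathbb H^n$.

This settles the local form of the hypersurface problem. It does not produce a closed hyperbolic hypersurface, and to our knowledge the existence of one remains open in large dimensions.

The proof replaces the missing reflection group by a long sequence of reflection groups of infinite covolume, taken from different lattices of one commensurability class. We fold $\mathbb H^d$ onto a chamber of each in turn. A suitable sequence of folds shrinks almost every $L$-ball to a tiny set. Each fold, however, can be opened up to an embedding in one additional dimension, and the same additional dimension serves for all of them.

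Folding has been used to produce contracting maps of surfaces [GKW], and right-angled polytopes for the same purpose in dimension at most four [LL]. Our construction of disjoint walls is Millson's congruence argument [Mi]. The final cut uses balls of random radius, as in [CKR].

**Notation.** $\bar B(x,L)$ is a closed ball, and $v(L)$ is the volume of an $L$-ball in $\mathbb H^d$. The *density* of a subset of a closed manifold is its share of the volume. Densities and averages do not change under pullback to a finite cover. We also use them for sets and functions on $\mathbb H^d$ that are invariant under a cocompact lattice. Covers of manifolds may be disconnected unless they are written as quotients of $\mathbb H^d$. The cover in Theorem 2 will be connected.

## 1. Walls and folds

### Arithmetic manifolds

Let $K\subset\mathbb R$ be a totally real number field with ring of integers $\mathcal O$. Let $q$ be an anisotropic quadratic form on $K^{d+1}$ of signature $(d,1)$, whose other Galois conjugates are definite. An example is $x_1^2+\dots+x_d^2-\sqrt2\,x_0^2$ over $\mathbb Q(\sqrt2)$. We scale $q$ so that its bilinear form $\langle\ ,\ \rangle$ is integral on $\mathcal O^{d+1}$.

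The integral isometries of $q$ preserving the upper sheet of the hyperboloid form a cocompact lattice $\Gamma_q\subset\operatorname{Isom}(\mathbb H^d)$. Every isometry defined over $K$ commensurates it [Bo]. A closed manifold $F=\mathbb H^d/\Gamma_0$ is *arithmetic of simplest type* if $\Gamma_0$ is commensurable with some $\Gamma_q$.

We fix $F$. From now on, *lattice* means a subgroup of $\operatorname{Isom}(\mathbb H^d)$ commensurable with $\Gamma_0$. A hyperplane is *rational* if it has a normal vector in $K^{d+1}$. Rational hyperplanes are dense among all hyperplanes.

### Wall systems

A *wall system* $(\Lambda,\mathcal W)$ consists of a lattice $\Lambda$ and a non-empty $\Lambda$-invariant set $\mathcal W$ of hyperplanes, called *walls*, with two properties:

- distinct walls have distance at least $2$;
- $\Lambda$ contains the reflection in every wall.

**1.1. Lemma.** *Every rational hyperplane $H$ is a wall of some wall system.*

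*Proof.* Let $e\in\mathcal O^{d+1}$ be normal to $H$, and let $r$ be the reflection in $H$. Let $\Gamma(p)\subset\Gamma_q$ be the principal congruence subgroup of level $p$.

Suppose that $\gamma\in\Gamma(p)$ and $\operatorname{dist}(\gamma H,H)<2$. Then
$$x=\langle\gamma e,e\rangle-q(e)\in p\,\mathcal O,\qquad |\langle\gamma e,e\rangle|\le q(e)\cosh2 .$$
The other conjugates of $x$ are bounded independently of $p$ and $\gamma$, by the Cauchy–Schwarz inequality. For large $p$ this forces $x=0$. Then $q(\gamma e-e)=0$, and so $\gamma e=e$.

Fix such a $p$. The lattice $\Delta=\Gamma(p)\cap r\Gamma(p)r$ is normalized by $r$. Put $\Lambda=\Delta\cup\Delta r$ and $\mathcal W=\Lambda H=\Delta H$. The reflection in $\delta H$ is $\delta r\delta^{-1}\in\Lambda$. $\square$

### Folds

Let $(\Lambda,\mathcal W)$ be a wall system. The closures of the components of $\mathbb H^d\setminus\bigcup\mathcal W$ are its *chambers*. The reflections in the walls generate a normal subgroup $R\subset\Lambda$, which acts simply transitively on the chambers. Each chamber is a strict fundamental domain for $R$ (see [D], Chapter 6).

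Choose a chamber $C$, with stabilizer $\Lambda_C$. Then $\Lambda=R\rtimes\Lambda_C$. Let $\kappa:\Lambda\to\Lambda_C$ be the projection. The *fold* of the system is the map $\pi:\mathbb H^d\to C$ which sends a point to its $R$-translate in $C$. It is continuous and isometric on each chamber, hence $1$-Lipschitz, and
$$\pi(\lambda x)=\kappa(\lambda)\,\pi(x)\qquad(\lambda\in\Lambda).$$

A *crumpling* is a composition $\Phi=\pi_k\circ\dots\circ\pi_1$ of folds of arbitrary wall systems. We allow $k=0$.

**1.2. Lemma.** *For every crumpling $\Phi$ there are a subgroup $\Gamma\subset\Gamma_0$ of finite index and a homomorphism $\rho$ from $\Gamma$ to a lattice, such that $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$ for all $\gamma\in\Gamma$.*

*Proof.* This is clear for the identity. Suppose it holds for $\Phi$, with $\rho(\Gamma)\subset\Lambda'$, and let $\pi$ be the fold of $(\Lambda,\mathcal W)$. Then $\rho^{-1}(\Lambda\cap\Lambda')$ has finite index in $\Gamma$. On this subgroup, $\kappa\circ\rho$ serves for $\pi\circ\Phi$. $\square$

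## 2. Contraction

The aim of this section is the following statement.

**2.1. Proposition.** *Let $L,\varepsilon>0$ and $0<\delta\le1$. There is a crumpling $\Phi$ such that*
$$\Phi(\bar B(x,L))\subset\bar B(\Phi(x),\delta)$$
*for all $x$ outside a set of density at most $\varepsilon$.*

The exceptional set has a density by 1.2. We start with a finite list of folds that shortens every segment of moderate length.

**2.2. Lemma.** *Let $0<\eta\le1\le D$. There are folds $\pi_1,\dots,\pi_s$ and a constant $c>0$ with the following property. Whenever $\eta\le d(x,y)\le D$, some $i$ satisfies*
$$d(\pi_ix,\pi_iy)\le d(x,y)-c .$$

*Proof.* Say that a hyperplane $H$ *cuts* $[x,y]$ if it crosses this segment at an angle larger than $\pi/4$, in a point $m$ at distance larger than $a=\eta/3$ from both ends.

Suppose that a wall $H$ of a system with fold $\pi$ cuts $[x,y]$. Let $x',y'$ be the points of the segment at distance $a$ from $m$. They lie in the two chambers adjacent to $H$. Hence $d(\pi x',\pi y')=d(x',ry')$, where $r$ is the reflection in $H$.

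The triangle $x',m,ry'$ has two sides of length $a$, which enclose an angle of at most $\pi/2$. Its third side is therefore at most $2a-c$, with $c=c(\eta)>0$. Since $\pi$ is $1$-Lipschitz, $d(\pi x,\pi y)\le d(x,y)-c$.

Every segment under consideration is cut by a rational hyperplane near its perpendicular bisector. Being cut by a given hyperplane is an open condition, and these segments form a compact set modulo $\Gamma_0$. By 1.1 there are thus finitely many wall systems whose $\Gamma_0$-translates together cut all of them.

A translate of a wall system is again a wall system. Each system has only finitely many translates, because its lattice is commensurable with $\Gamma_0$. Take one fold for each translate. $\square$

*Proof of Proposition 2.1.* Put $D=L+1$. For a crumpling $\Phi$, let $E(\Phi)$ be the average of $d(\Phi x,\Phi y)$ over all pairs with $d(x,y)\le D$. Here $x$ is uniformly distributed in a compact quotient given by 1.2, and $y$ is uniformly distributed in $\bar B(x,D)$.

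We claim that $\inf_\Phi E(\Phi)=0$. Fix $\eta\in(0,1]$ and take $\pi_1,\dots,\pi_s$ and $c$ from 2.2. Suppose that $E(\Phi)\ge2\eta$. As $d(\Phi x,\Phi y)\le D$, the pairs with $d(\Phi x,\Phi y)\ge\eta$ have probability at least $\eta/D$. In the sum
$$\sum_{i=1}^s\big(d(\Phi x,\Phi y)-d(\pi_i\Phi x,\pi_i\Phi y)\big)$$
every term is non-negative, and for those pairs the sum is at least $c$. Averaging over a common finite cover, we find an $i$ with
$$E(\pi_i\circ\Phi)\le E(\Phi)-\frac{c\eta}{sD}.$$
The decrement does not depend on $\Phi$. Starting from the identity, we therefore reach $E<2\eta$ in finitely many steps. This proves the claim.

Now suppose that some $y\in\bar B(x,L)$ has $d(\Phi x,\Phi y)>\delta$. Then $d(\Phi x,\Phi y')\ge\delta/2$ for all $y'\in\bar B(y,\delta/2)$, and this ball lies in $\bar B(x,D)$. The set of such $x$ consequently has density at most
$$\frac{2\,v(D)}{\delta\,v(\delta/2)}\,E(\Phi).$$
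By the claim, we can make this smaller than $\varepsilon$. $\square$

## 3. Layered maps

Let $f:X\to Y$ be a $1$-Lipschitz map of closed hyperbolic $d$-manifolds, and let $U\subset X$ be open. We call $f$ *layered over $U$* if the following holds for every compact $A\subset U$ and every $\delta>0$. There is a smooth embedding $j$ of a neighbourhood of $A\times[-1,1]$ in $U\times\mathbb R$ into $Y\times(-1,1)$, such that the $Y$-coordinate of $j(x,t)$ is within $\delta$ of $f(x)$.

For example, the identity is layered over $X$.

**3.1. Lemma.** *Let $f:X\to Y$ be layered over $U$.*

1. *If $f':Y\to Y'$ is layered over $U'$, then $f'\circ f$ is layered over $U\cap f^{-1}(U')$.*
2. *Let $\hat Y\to Y$ be a finite cover, and let $\hat X$ be a union of components of $X\times_Y\hat Y$. Then $\hat f:\hat X\to\hat Y$ is layered over the preimage of $U$.*

*Proof.* (1) Let $A\subset U\cap f^{-1}(U')$ be compact. For small $\delta$, the closed $\delta$-neighbourhood $A'$ of $f(A)$ lies in $U'$. Compose an embedding for $(f,A,\delta)$ with one for $(f',A',\delta)$. The result is within $2\delta$ of $f'\circ f$.

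(2) Let $\delta$ be less than half the injectivity radius of $Y$. Then $j$ has a unique lift $\hat\jmath$ within $\delta$ of $\hat f$, and $\hat\jmath$ is a local diffeomorphism.

Suppose that $\hat\jmath(\hat x,t)=\hat\jmath(\hat x',t')$. As $j$ is injective, $t=t'$, and $\hat x,\hat x'$ lie over the same point of $X$. The points $\hat f(\hat x)$ and $\hat f(\hat x')$ then lie in one fibre of $\hat Y\to Y$, at distance at most $2\delta$. So they coincide, and $\hat x=\hat x'$. $\square$

### Doubles

**3.2. Lemma.** *Let $A$ be a compact hyperbolic manifold with totally geodesic boundary. Let $A'$ be its double along a union $B$ of boundary components, and let $\phi:A'\to A$ be the projection. For every $\delta>0$ there is a smooth embedding*
$$A'\times[-1,1]\hookrightarrow\operatorname{int}(A)\times(-1,1)$$
*whose first coordinate at $(x,t)$ is within $\delta$ of $\phi(x)$.*

*Proof.* Let $(b,\tau)$ be normal coordinates along $B$ in $A'$, so that $\phi(b,\tau)=(b,|\tau|)$. For small $\sigma>0$, choose smooth functions $\alpha,h$ as follows.

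- $\alpha$ is even and positive, $\alpha'>0$ for $\tau>0$, and $\alpha=|\tau|$ for $|\tau|\ge\sigma$.
- $h$ is odd and non-decreasing, $h'(0)>0$, and $h=\frac12$ for $\tau\ge\sigma$.

Send $(b,\tau)$ to $((b,\alpha(\tau)),h(\tau))$. Outside the collar, use the maps $(\phi,\pm\frac12)$ on the two halves of $A'$. This embeds $A'$ in $A\times(-1,1)$ as a two-sided hypersurface. Push $A$ slightly into its interior and take a thin tubular neighbourhood. $\square$

### Covers built by doubling

Let $P$ be a compact connected hyperbolic manifold with non-empty totally geodesic boundary. Let $G$ be a finite group. Suppose that an element $s_b\in G$ of order two is given for each boundary component $b$. We form the closed hyperbolic manifold
$$Z=(G\times P)/\!\sim,\qquad (g,x)\sim(gs_b,x)\quad\text{for }x\in b .$$
Its *walls* are the components of the preimage of $\partial P$.

We do not assume that $Z$ is an iterated double of $P$. The next proposition says that some cover of $Z$ nearly is a union of such doubles. It is what allows us to fold along all walls at once.

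**3.3. Proposition.** *Let $\iota:P\to Y$ be a local isometry into a closed hyperbolic $d$-manifold, injective on $\operatorname{int}P$. For every $\varepsilon>0$ there are a finite cover $\hat Z\to Z$, of some degree $m$, and a union $T$ of walls of $\hat Z$, such that:*

1. *every wall of $Z$ has $m$ lifts, each mapping isomorphically onto it, and at most $\varepsilon m$ of these lie in $T$;*
2. *the composition $\hat Z\to Z\to P\to Y$ is layered over $\hat Z\setminus T$.*

*Proof.* A *block* is a finite set $\Omega$ with a labelling $\lambda:\Omega\to G$ and, for each $b$, a set of disjoint pairs $\{\omega,\omega'\}$ satisfying $\lambda(\omega')=\lambda(\omega)s_b$. Gluing the copies of $P$ in $\Omega\times P$ along $b$ according to these pairs gives a manifold $A(\Omega)$.

Call $(\omega,b)$ *free* if $\omega$ belongs to no pair for $b$. Its *type* is $\lambda(\omega)s_b\lambda(\omega)^{-1}\in G$. Let $\nu(\Omega)$ be the number of free $(\omega,b)$, divided by $|\Omega|$.

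Suppose that $\nu(\Omega)>0$, and let $g$ be a most frequent type. Take a second copy $\Omega'$ of $\Omega$, with the same pairs and with labels $\lambda(\omega')=g\lambda(\omega)$. For each free $(\omega,b)$ of type $g$ we have
$$\lambda(\omega')=g\lambda(\omega)=\lambda(\omega)s_b,$$
so we may add the pair $\{\omega,\omega'\}$ for $b$. The result is a block $\Omega\sqcup\Omega'$ with
$$\nu(\Omega\sqcup\Omega')\le\big(1-|G|^{-1}\big)\,\nu(\Omega).$$
Its manifold is the double of $A(\Omega)$ along a union of boundary components.

Starting with a one-point block and repeating this step, we reach a block $\Omega$ with $\nu(\Omega)\le\varepsilon$. Put $m=|\Omega|$. Composing the embeddings of 3.2, we embed $A(\Omega)\times[-1,1]$ in $\operatorname{int}(P)\times(-1,1)$, as close as we like to the projection $A(\Omega)\to P$.

Now take $|G|$ disjoint copies of $\Omega$, the copy with index $g$ being labelled by $g\lambda$. In their union, every label occurs exactly $m$ times. For a fixed $b$, the number of free $(\omega,b)$ with a prescribed label is the same for all labels. It equals the number of free $(\omega,b)$ in $\Omega$, which is at most $\varepsilon m$.

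For each coset $\{g,gs_b\}$ we can therefore match the free $(\omega,b)$ labelled $g$ with those labelled $gs_b$. After this matching nothing is free. The labelling exhibits the resulting manifold $\hat Z$ as a cover of $Z$ of degree $m$. Let $T$ consist of the walls created by the last matching. Then (1) holds.

The complement $\hat Z\setminus T$ consists of $|G|$ copies of $\operatorname{int}A(\Omega)$. Embed their thickenings over disjoint subintervals of $(-1,1)$ and apply $\iota$. This gives (2). $\square$

## 4. The embedding theorem

Crumplings are layered almost everywhere on suitable covers. More precisely:

**4.1. Proposition.** *Let $\Phi$ be a crumpling and let $L,\varepsilon>0$. There are a subgroup $\Gamma\subset\Gamma_0$ of finite index and a torsion-free lattice $\Gamma'$ with the following properties.*

1. *$\Phi$ is equivariant for a homomorphism $\rho:\Gamma\to\Gamma'$. It thus induces a map $f:X=\mathbb H^d/\Gamma\to Y=\mathbb H^d/\Gamma'$.*
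2. *$Y$ has injectivity radius at least $1$.*
3. *$f$ is layered over an open set $U$, and $\{x\in X:\bar B(x,L)\not\subset U\}$ has density at most $\varepsilon$.*

*Proof.* We use induction on the number of folds. For the identity, take $\Gamma=\Gamma'$ sufficiently deep in $\Gamma_0$, which is residually finite.

Suppose that $f:X\to Y$ and $U$ have been found for $\Phi$, with error $\varepsilon/2$. Let $\pi$ be the fold of $(\Lambda,\mathcal W)$, and keep the notation $R,C,\kappa$ of Section 1.

*The fold on a quotient.* Choose a normal subgroup $N\subset\Lambda$ of finite index contained in $\Gamma'$. Put
$$N_C=N\cap\Lambda_C,\qquad N^*=(N\cap R)\rtimes N_C,\qquad G=R/(N\cap R).$$
Then $N^*\subset N$ has finite index and $G$ is finite. Consider
$$Z=\mathbb H^d/N^*,\qquad P=C/N_C,\qquad Y'=\mathbb H^d/N .$$
Both $Z$ and $Y'$ are finite covers of $Y$. Since $\kappa(N^*)=N_C$, the fold induces maps $Z\to P\to Y'$. In particular $P$ is compact. The second map is injective on $\operatorname{int}P$, because $N$ permutes the chambers.

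As $N$ and $R$ are normal in $\Lambda$, their commutator lies in $N\cap R$. Hence $N_C$ acts trivially on $G$ by conjugation. The class $s_b\in G$ of the reflection in a wall of $C$ therefore depends only on the component $b$ of $\partial P$ which that wall covers. It is non-trivial because $N$ is torsion-free. Dividing $\mathbb H^d/(N\cap R)=(G\times C)/\!\sim$ by $N_C$, we obtain
$$Z=(G\times P)/\!\sim .$$
So 3.3 applies.

Walls are $2$-separated, so a ball of radius $L$ in $\mathbb H^d$ meets at most $n(L)$ of them, where $n(L)$ depends only on $L$ and $d$. Take $\hat Z$, $m$ and $T$ from 3.3, for the error $\varepsilon/(2n(L))$.

Let $z\in Z$. We claim that at most $\varepsilon m/2$ of the $m$ points above $z$ are within distance $L$ of $T$. Indeed, at most $n(L)$ geodesic segments of length at most $L$ drop perpendicularly from $z$ to a wall, one for each wall meeting the lifted ball in $\mathbb H^d$. Lifting one such segment gives a bijection between the points above $z$ and the lifts of that wall. The claim follows from 3.3(1).

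*The induction step.* The manifold $X_1=\mathbb H^d/\rho^{-1}(N^*)$ is a component of $X\times_YZ$. The composition $X_1\to Z\to Y'$ is induced by $\pi\circ\Phi$. Put $X_2=X_1\times_Z\hat Z$, with its map $f_2:X_2\to\hat Z$. By 3.1(2), $f_2$ is layered over the preimage $U_2$ of $U$. By 3.1(1) and 3.3(2), the composition $X_2\to Y'$ is layered over
$$U'=U_2\setminus f_2^{-1}(T).$$

The map $f_2$ sends each fibre of $X_2\to X_1$ bijectively onto a fibre of $\hat Z\to Z$. Thus the points $x$ with $\operatorname{dist}(f_2(x),T)\le L$ have density at most $\varepsilon/2$ in $X_2$. The same bound then holds in some component $X'$ of $X_2$.

Since $X'$ covers $X$, the points with $\bar B(x,L)\not\subset U_2$ have density at most $\varepsilon/2$ in $X'$. As $f_2$ is $1$-Lipschitz, every point outside these two sets satisfies $\bar B(x,L)\subset U'$. Finally, $X'$ covers $X_1$, so $X'\to Y'$ is induced by $\pi\circ\Phi$. $\square$

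It remains to cut the target into pieces of balls.

**4.2. Lemma.** *There is a constant $n_0=n_0(d)$ with the following property. Let $Y$ be a closed hyperbolic $d$-manifold of injectivity radius at least $1$. Let $\mu$ be a probability measure on $Y$, and let $0<\delta\le\frac12$. Then there is an open set $V\subset Y$ which embeds in $\mathbb R^d$ and satisfies*
$$\mu\{y:\bar B(y,\delta)\not\subset V\}\le n_0\delta .$$

*Proof.* Let $\{a_i\}$ be a maximal $\frac14$-separated subset of $Y$. For $t\in[\frac14,\frac12]$, let $V_t$ be the complement of the spheres of radius $t$ about all the $a_i$. Each component of $V_t$ lies in one of the open balls $B(a_i,t)$, and these balls are embedded. There are at most countably many components, so $V_t$ embeds in $\mathbb R^d$.

If $\bar B(y,\delta)\not\subset V_t$, then $|d(y,a_i)-t|\le\delta$ for some $a_i\in\bar B(y,1)$. The number of $a_i$ in this ball is bounded in terms of $d$. For fixed $y$ and uniformly distributed $t$, the event therefore has probability at most $n_0\delta$. By Fubini's theorem, some $V_t$ has the required property. $\square$

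*Proof of Theorem 2.* Choose $\delta\le\frac12$ with $n_0\delta\le\varepsilon/4$. Take $\Phi$ from 2.1, for $L$, $\delta$ and $\varepsilon/4$. Next take $f:X\to Y$ and $U$ from 4.1, for $\Phi$, $L$ and $\varepsilon/4$. Finally take $V$ from 4.2, for the image under $f$ of the normalized volume of $X$.

Outside a set of density at most $3\varepsilon/4$, a point $x\in X$ satisfies
$$\bar B(x,L)\subset U,\qquad f(\bar B(x,L))\subset\bar B(f(x),\delta)\subset V .$$
Choose a compact set of such points of density at least $1-\varepsilon$. Let $A$ be its closed $L$-neighbourhood. Then $A$ is compact, $A\subset U$ and $f(A)\subset V$.

Since $f$ is layered over $U$, a neighbourhood of $A\times[-1,1]$ embeds in $V\times(-1,1)$, and hence in $\mathbb R^{d+1}$. This neighbourhood contains $W\times(-1,1)$ for some open set $W\supset A$. $\square$

## 5. Local limits

### Closing up

The set $W$ of Theorem 2 may have a wild boundary. We trim it so that only finitely many local shapes occur, and then take a double.

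Fix $F$ and put $r=\frac14\min(1,\operatorname{inj}F)$. Choose a smooth partition of unity $\varphi_1,\dots,\varphi_l$ on $F$, with each function supported in a ball of radius $r$. For $J\subset\{1,\dots,l\}$ write $\varphi_J=\sum_{i\in J}\varphi_i$. By Sard's theorem there is a common regular value $c\in(0,1)$ of all the $\varphi_J$. Then
$$Q_J=\{(x,s)\in F\times\mathbb R:\ s^2=\varphi_J(x)-c\}$$
is a finite collection of closed manifolds. In what follows, constants $C$ depend only on these choices.

Let $L>1$ and $0<\varepsilon<\frac12$. Apply Theorem 2, with radius $L+1$, to a finite cover of $F$ of injectivity radius larger than $L$. We obtain $W\subset X$.

On $X$, each $\varphi_i$ lifts to a sum of bump functions with disjoint supports. Let $\varphi$ be the sum of all those bumps, over all $i$, whose support lies in $W$. Put
$$Q=\{(x,s)\in X\times\mathbb R:\ s^2=\varphi(x)-c\}\subset W\times\mathbb R,$$
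with the metric induced from $X\times\mathbb R$. Let $X_L=\{x:\bar B(x,L)\subset W\}$.

**5.1. Lemma.** *$Q$ is a closed manifold which embeds in $\mathbb R^{d+1}$. It satisfies $|\sec|\le C$ and $\operatorname{inj}\ge1/C$. The part of $Q$ over $X\setminus X_L$ has volume at most $C\varepsilon\operatorname{vol}X$. The part over $X_L$ has volume at least $2(1-\varepsilon)\operatorname{vol}X$, and the $(L-1)$-ball about each of its points is isometric to a ball of $\mathbb H^d$.*

*Proof.* An $r$-ball in $X$ meets the support of at most one bump for each $i$. On such a ball, $\varphi$ is therefore the pullback of some $\varphi_J$. So $Q$ is smooth, and each of its $r$-balls is isometric to an $r$-ball in one of the $Q_J$. This gives the bounds on curvature and injectivity radius. The embedding comes from Theorem 2.

If $x\in X_L$, then $\varphi=1$ on $B(x,L-1)$. Over this ball, $Q$ consists of two isometric copies of it. This proves the last assertion.

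No point within distance $r$ of $X\setminus X_L$ has its closed $(L+1)$-ball inside $W$. The $r$-neighbourhood of $X\setminus X_L$ thus has volume at most $\varepsilon\operatorname{vol}X$. Using a maximal $r$-separated subset, we cover $X\setminus X_L$ by at most $\varepsilon\operatorname{vol}X/v(r/2)$ balls of radius $r$. Over each of them, $Q$ has volume at most $C$. $\square$

### Sharpness

**5.2. Proposition.** *Let $d$ be even. Then Theorem 2 becomes false, for every $F$, if condition (1) is replaced by the requirement that $W$ embed in $\mathbb R^d$.*

*Proof.* Assume the contrary. The construction above then applies to any cover $X$ with such a set $W$. For large $L$ the volume of $X$ is large unless $W=X$, and $W=X$ is impossible since $X$ is closed. Indeed, if $W\ne X$ and $\varepsilon$ is small, then the $(L+1)$-ball about a point outside $W$ has density at most $\varepsilon$ and volume at least $v(r)$, so $\operatorname{vol}X\ge v(r)/\varepsilon$. The volume estimates of 5.1 do not use the injectivity radius of $X$.

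The manifold $Q$ is the double of the compact domain $A=\{\varphi\ge c\}\subset\mathbb R^d$. As $\partial A$ has odd dimension, $\chi(Q)=2\chi(A)$. Over $X_L$ the metric is hyperbolic, and the Gauss–Bonnet integrand is a non-zero constant. Hence, for small $\varepsilon$,
$$|\chi(A)|\ge a\operatorname{vol}X,\qquad a=a(d)>0 .$$

The hypersurface $\partial A$ lies in $X\setminus X_L$ and is locally isometric to the hypersurfaces $\{\varphi_J=c\}$. It has a cover by at most $C\varepsilon\operatorname{vol}X$ convex balls with bounded overlap. Its total Betti number is thus at most $C\varepsilon\operatorname{vol}X$.

By the Mayer–Vietoris sequence in $S^d$, the total Betti number of $A$ exceeds that of $\partial A$ by at most $2$. We obtain
$$a\operatorname{vol}X\le C\varepsilon\operatorname{vol}X+2,$$
which is false for small $\varepsilon$. $\square$

### Hypersurfaces and spheres

*Proof of Theorem 3.* (1) Apply 5.1 with $L\to\infty$ and $\varepsilon\to0$. In each $Q$, choose a component in which the part over $X\setminus X_L$ has at most the density that it has in $Q$. These components converge locally to $\mathbb H^d$.

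(2) Put $n=\dim S$. If $Q'\subset\mathbb R^{a+1}$ and $Q''\subset\mathbb R^{b+1}$ are closed connected hypersurfaces, then so is their product:
$$Q'\times Q''\subset Q'\times\mathbb R^{b+1}=(Q'\times\mathbb R)\times\mathbb R^b\subset\mathbb R^{a+b+1}.$$
Take products of the hypersurfaces from (1) and of $k-1$ long circles. We obtain closed connected hypersurfaces $Q_j\subset\mathbb R^n$, with metrics $g_j$ of bounded geometry, which converge locally to $\mathbb H^{d_1}\times\dots\times\mathbb H^{d_s}\times\mathbb R^{k-1}$.

Let $M$ be a closed connected $n$-manifold. Place $Q_j$ in a chart of $M$, and let $A_j$ be the complement of an open tubular neighbourhood. Choose a metric on $A_j$ which is the product $dt^2+g_j$ near the boundary. Scale it by a factor $\lambda_j\ge1$ so large that $|\sec|\le1$, that the product collar has length at least $2$, and that all unit balls in its double have at least half the Euclidean volume.

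Give the tubular neighbourhood the metric $dt^2+u(t)^2g_j$, where $u$ is chosen as follows:

- $u\ge1$, $|u'|\le1$ and $|u''|\le1$;
- $u=\lambda_j$ near both ends;
- $u=1$ on a middle interval of length $m_j$.

The transitions between the values $1$ and $\lambda_j$ are chosen independently of $m_j$.

The curvature formulas for warped products bound $|\sec|$ independently of $j$. On each interval of length one, $u$ varies by a factor of at most $2$, so the volumes of unit balls have a uniform lower bound. For complete manifolds, a bound on $|\sec|$ and a lower bound on the volumes of unit balls give a lower bound on the injectivity radius ([CGT], Theorem 4.7). These metrics on $M$ therefore have bounded geometry.

The volume outside the middle cylinder $Q_j\times[0,m_j]$ does not depend on $m_j$. Choose $m_j\ge j$ so large that this volume is less than $1/j$ of the total. The resulting metrics converge locally to $S$. $\square$
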